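\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage{xcolor}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Delay}{\operatorname{Delay}}
\newcommand{\MST}{\operatorname{MST}}
\newcommand{\Walk}{\operatorname{Walk}}

\title{A Short Proof for Online Service\\ with Per-Batch Maximum Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

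\begin{document}
\maketitle

\begin{abstract}
We study a mobile server that pays for the distance it travels and for the
longest wait in each batch of requests it serves. For this problem, Lu, Ren,
Liu, and Tang proved deterministic competitive ratios of $10$ on lines, $12$
on trees, and $20$ on general finite metrics, all in polynomial time.

We give a short proof that one deterministic polynomial-time algorithm has
ratio at most $7$ on every finite metric, which implies all three bounds.
The algorithm serves all pending requests along a minimum spanning tree and
then rests for one third of the tree's weight. The analysis has two cases,
according to whether the offline schedule has served the requests on that
tree by the end of the rest. It applies whether or not visiting a request
forces its service.

The same argument gives ratio $11/2$ with a Christofides-type walk. On a
known line with hidden request locations it gives ratio $62$, in place of $84$.
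\end{abstract}

\section{Introduction}
\label{sec:introduction}

In online service with delay, introduced by Azar, Ganesh, Ge, and
Panigrahi~\cite{azar2017}, requests appear over time in a metric space, and a
server must weigh the travel it saves by grouping them against the time they
spend waiting. Lu, Ren, Liu, and Tang~\cite{lu2026service} proposed the
variant in which only the oldest request of each batch is charged for
waiting. An instantaneous walk of length $L$ that serves a batch $B$ at time
$t$ then costs
\begin{equation}
  L+\max_{q\in B}\bigl(t-a(q)\bigr),
\end{equation}
where request $q$ arrives at time $a(q)$.

Their main result is that deterministic polynomial-time algorithms attain
ratios $10$ on finite lines, $12$ on weighted trees, and $20$ on all finite
metrics. Each of their algorithms waits until the oldest request reaches a
threshold, which is updated at every arrival and must never decrease. The
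analysis puts the offline schedule in a normal form and proves a bound for
request groups with disjoint arrival windows. It applies this bound to two
subinstances, one for odd phases and one for even phases. How much of this
structure does a constant ratio require?

The proof becomes short if the server \emph{serves first and waits
afterwards}. In phase $h$ it clears all pending requests along a spanning
tree of weight $C_h$, and then rests for time $C_h/3$. All requests on the
tree have arrived when the rest begins. If the offline schedule keeps one of
them waiting through the rest, it pays for the rest in delay. Otherwise it
visits all of them between phases $h-2$ and $h+1$, and so moves at least
$C_h$ in that period. Rests are disjoint, and each moment lies in at most
three such periods. Hence
\begin{equation}
  \label{eq:intro}
  \ALG\le\Bigl(2+\frac13\Bigr)\sum_hC_h\le7\OPT .
\end{equation}

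\paragraph{Our contributions.}
All ratios below are deterministic, have no additive constant, and are
attained in polynomial time. They hold under both service rules
of~\cite{lu2026service}: \emph{elective}, where a visited request may be left
pending, and \emph{automatic}, where it may not.

\begin{enumerate}
  \item \emph{A short proof of the main result.}
  Theorem~\ref{thm:main} gives ratio $7$ on every finite metric. Its whole
  proof is Section~\ref{sec:certificate} together with
  Section~\ref{subsec:mst}. It needs no normal form, monotone threshold,
  Steiner tree, or splitting of the input. It also needs no separate
  treatment of lines, trees, or the two service rules.

  \item \emph{Two further applications.}
  Changing only what happens within a phase gives ratio $11/2$ on every
  finite metric (Corollary~\ref{cor:matching}) and ratio $62$ for hidden
  locations on a line (Theorem~\ref{thm:blind}).

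  \item \emph{A direct proof of the group bound.}
  Our algorithms differ from those of~\cite{lu2026service}, whose analysis
  rests on Theorem~3.3 of that paper. Appendix~\ref{app:groups} proves that
  theorem without the normal form. The rest of this paper does not use it.
\end{enumerate}

Table~\ref{tab:results} compares the ratios. We do not revisit the offline
results or the lower bounds of~\cite{lu2026service}.

\begin{table}[htbp]
  \centering\small
  \begin{tabular}{@{}lccc@{}}
    \toprule
    Setting & Lu et al.~\cite{lu2026service} & This paper & With a matching\\
    \midrule
    Visible, finite line   & $10$ & $7$  & $11/2$\\
    Visible, weighted tree & $12$ & $7$  & $11/2$\\
    Visible, finite metric & $20$ ($12$ with a Steiner oracle) & $7$ & $11/2$\\
    Blind, finite line     & $84$ & $62$ & --\\
    \bottomrule
  \end{tabular}
  \caption{Deterministic upper bounds under either service rule.}
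  \label{tab:results}
\end{table}

\paragraph{Related work.}
\emph{Per-batch maximum delay.}
Dooly, Goldman, and Scott~\cite{dooly2001} studied this delay cost for TCP
acknowledgment, and Lu et al.~\cite{lu2026mla} studied it for multi-level
aggregation. The closest work is~\cite{lu2026service}. From it we take the
plan of charging one certificate per phase to either delay or movement, the
use of spanning trees and doubling sweeps, and the device of representing the
server's position by a request of the preceding phase. Lu, Ren, and
Liu~\cite{lu2026covering} later charged online waiting intervals directly to
offline waiting intervals and purchases, with no normal form. Our delay
charge and Appendix~\ref{app:groups} use the same principle. Their theorem
requires a monotone threshold and services that leave later costs unchanged,
so it does not cover a moving server. The alternative that an offline
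schedule either serves a request or pays for its delay is also standard under
additive delay~\cite{azar2017,azar2019}.

\emph{Online routing.}
Serving all pending requests and disregarding new ones until the tour ends is
the \textsc{Ignore} strategy for online dial-a-ride~\cite{ascheuer2000}, which
goes back to the batching method of Shmoys, Wein, and
Williamson~\cite{shmoys1995}. Our algorithm is a version of \textsc{Ignore}
in which a deliberate rest takes the place of travel time. Its walks come
from the classical tree-doubling heuristic and from Hoogeveen's path
version~\cite{hoogeveen1991} of Christofides'
heuristic~\cite{christofides1976}.

\paragraph{Organization.}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:certificate}
defines resting algorithms and compares them with the optimum.
Sections~\ref{sec:visible} and~\ref{sec:blind} treat visible and hidden
locations, and Section~\ref{sec:conclusion} concludes.

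\section{Preliminaries}
\label{sec:model}

\paragraph{Requests and costs.}
We use the model of~\cite{lu2026service}. A server starts at a point $s_0$ of
a known finite metric $(X,d)$. An input is a finite set of requests $q$, with
arrival times $a(q)\ge0$ and locations $x(q)\in X$. A schedule consists of
finitely many instantaneous walks, each continuing from the server's current
position. A walk may serve pending requests at the points it visits, and
these requests are its \emph{batch}. At any given time, arrivals come before
walks. A schedule is feasible if it serves every request.

A nonempty batch $B$ served at time $t$ has \emph{waiting interval}
$[\min_{q\in B}a(q),\,t)$. For a schedule $\sigma$, let $\Mov(\sigma)$ denote
the total length of its walks and $\Delay(\sigma)$ the sum of the lengths of
its waiting intervals. Then
\begin{equation}
  \cost(\sigma)=\Mov(\sigma)+\Delay(\sigma).
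\end{equation}
On a line or tree, we list among the points of a walk all sites that it
passes. This does not change its length.

\paragraph{Elective and automatic service.}
The elective rule places no further restriction on a schedule. The automatic
rule requires each walk to serve all pending requests that it visits. It also
requires requests arriving at the server's position to be served on arrival,
before any movement, at cost zero. Thus automatic schedules are a subset of
elective schedules.

\paragraph{Competitive guarantees.}
Except in Section~\ref{sec:blind}, an online algorithm learns $x(q)$ at time
$a(q)$. It has ratio at most $\rho$ if $\ALG\le\rho\OPT$ on every input,
where $\ALG$ is its cost and $\OPT$ is the infimum cost of a feasible schedule
under the given rule. Our algorithms produce automatic schedules, and we
compare them with all elective schedules. Each bound therefore holds under
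both rules. Running times refer to rational inputs.

\section{Resting Algorithms and the Certificate Bound}
\label{sec:certificate}

We first fix when the server acts, and then compare its phases with an
arbitrary offline schedule. For $A\subseteq X$, let $\Walk(A)$ denote the
least length of a walk that visits all of $A$, starting and ending anywhere.

\subsection{Phase notation}

\begin{definition}[Resting algorithm]
\label{def:resting}
A \emph{resting algorithm} serves arrivals at its own position immediately,
at cost zero. Initially it is not resting. Whenever it is not resting and
some other request is pending, it executes a \emph{phase}. For phase $h$, let
$t_h$ denote the time, $s_{h-1}$ the server's position, and $P_h$ the set of
pending requests, and put $A_h=\{s_{h-1}\}\cup\{x(q):q\in P_h\}$. The
algorithm
\begin{enumerate}
  \item serves all of $P_h$ at time $t_h$ and stops at the location
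  $s_h=x(p_h)$ of some request $p_h\in P_h$;
  \item chooses a \emph{certificate} $C_h$ with $0<C_h\le\Walk(A_h)$, and
  rests during $J_h=[t_h,\,t_h+C_h/3)$.
\end{enumerate}
The server does not move between phases.
\end{definition}

Each phase serves a request and each rest ends, so the schedule is feasible
and has a finite number $H$ of phases. Set $t_{-1}=t_0=-\infty$,
$t_{H+1}=+\infty$, and $C_0=0$. Since $t_h+C_h/3\le t_{h+1}$, the rests are
disjoint. The requests of $P_h$ arrive in $(t_{h-1},t_h]$, and none is located
at $s_{h-1}$. A request can wait only while the server rests. The age $w_h$ of
the oldest request of $P_h$ at time $t_h$ therefore satisfies
\begin{equation}
  \label{eq:wait}
  w_h\le C_{h-1}/3 .
\end{equation}

\subsection{Comparison with an offline schedule}

The next lemma is the only place where our analysis looks at the offline
schedule.

\begin{lemma}[Certificate bound]
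\label{lem:certificate}
For every resting algorithm and every feasible elective schedule $\sigma$ on
the same input,
\begin{equation}
  \sum_{h=1}^HC_h\le3\cost(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Let $G_1=P_1$ and $G_h=P_h\cup\{p_{h-1}\}$ for $h\ge2$. The requests of $G_h$
arrive in $(t_{h-2},t_h]$. Call phase $h$ \emph{early} if $\sigma$ serves all
of them before time $t_h+C_h/3$, and \emph{late} otherwise.

If $h$ is late, some request arrives by $t_h$ and is served by $\sigma$ no
sooner than $t_h+C_h/3$. The waiting interval of its batch contains $J_h$.
The rests are disjoint, so those inside one waiting interval have total
length at most the length of that interval. Hence
\begin{equation}
  \label{eq:late}
  \sum_{h\text{ late}}C_h=3\sum_{h\text{ late}}|J_h|\le3\Delay(\sigma).
\end{equation}

If $h$ is early, then $\sigma$ serves all of $G_h$ during the window
$W_h=(t_{h-2},t_{h+1})$. Its walks in this window concatenate to one walk that
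visits all of $A_h$; for $h=1$, note that this walk starts at $s_0$. Thus
$\sigma$ moves at least $\Walk(A_h)\ge C_h$ during $W_h$. A time $t$ with
$t_j\le t<t_{j+1}$ can belong only to $W_j$, $W_{j+1}$, and $W_{j+2}$. Hence
\begin{equation}
  \label{eq:early}
  \sum_{h\text{ early}}C_h\le3\Mov(\sigma).
\end{equation}
The lemma is the sum of~\eqref{eq:late} and~\eqref{eq:early}.
\end{proof}

\section{Online Algorithms from the Certificate Bound}
\label{sec:visible}

It remains to choose a walk and a certificate for each phase.

\subsection{Minimum spanning trees}
\label{subsec:mst}

Let $\MST(A)$ denote the weight of a minimum spanning tree of the complete
graph on $A$ with edge weights $d$. Algorithm~\ref{alg:rest} takes
$C_h=\MST(A_h)$. It breaks ties by a fixed order on $X$.

\begin{algorithm}[htbp]
\caption{Serve, then rest}
\label{alg:rest}
\begin{algorithmic}[1]
  \Statex Arrivals at the server's position are always served immediately.
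  \For{$h=1,2,\ldots$}
    \State If no request is pending, wait until one is
    \State Compute a minimum spanning tree $F_h$ on $A_h$, and let $C_h$ be its weight
    \State Visit $A_h$ in depth-first preorder of $F_h$ from $s_{h-1}$,
           serving $P_h$ as one batch
    \State Rest at the last point visited for time $C_h/3$
  \EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg:rest} is a deterministic polynomial-time algorithm with
competitive ratio at most $7$ on every finite metric, under both elective and
automatic service. In particular, this holds on finite lines and weighted
trees.
\end{theorem}

\begin{proof}
We check Definition~\ref{def:resting}. Since $|A_h|\ge2$, we have $C_h>0$, and
the preorder ends at the location of a request of $P_h$. Any walk visiting
$A_h$ can be shortcut to a path with vertex set $A_h$, and such a path is a
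spanning tree. Therefore $C_h\le\Walk(A_h)$. The walk of a phase serves every
pending request, so the schedule obeys the automatic rule.

The preorder walk shortcuts a tour that uses each edge of $F_h$ twice, so its
length is at most $2C_h$. By~\eqref{eq:wait} and
Lemma~\ref{lem:certificate},
\begin{equation}
  \ALG\le\sum_{h=1}^H\Bigl(2C_h+\frac{C_{h-1}}3\Bigr)
      \le\frac73\sum_{h=1}^HC_h\le7\OPT .
\end{equation}
There is at most one phase per request, and a phase computes and traverses
one minimum spanning tree. The running time is therefore polynomial.
\end{proof}

\subsection{A better bound from a matching}
\label{subsec:matching}

Theorem~\ref{thm:main} already implies the ratios $10$, $12$, and $20$.
A matching, used as in~\cite{christofides1976,hoogeveen1991}, lowers the
constant further. We include the argument because our walk has a prescribed
start, whereas the walk defining $\Walk(A_h)$ does not.

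\begin{corollary}
\label{cor:matching}
Some deterministic polynomial-time algorithm has competitive ratio at most
$11/2$ on every finite metric, under both service rules.
\end{corollary}

\begin{proof}
Let $Z$ denote the symmetric difference of $\{s_{h-1}\}$ and the set of
odd-degree vertices of $F_h$. Then $|Z|$ is odd. Compute a minimum-weight
matching $K$ on $Z$ among those missing exactly one vertex, and call the
missed vertex $z$. After adding a dummy vertex with edges of weight zero, this
is a minimum-weight perfect matching problem, which is solvable in polynomial
time~\cite{edmonds1965}.

List $Z$ as $z_1,\ldots,z_{2k+1}$ in order of first visit along a shortest walk
through $A_h$. The matchings $\{z_1z_2,z_3z_4,\ldots\}$ and
$\{z_2z_3,z_4z_5,\ldots\}$ each miss one vertex, and together they weigh at
most $\Walk(A_h)$. Thus $K$ weighs at most $\Walk(A_h)/2$.

The connected multigraph $F_h+K$ has odd degree exactly at $s_{h-1}$ and $z$,
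or nowhere if these coincide. It therefore has an Euler trail starting at
$s_{h-1}$. The server visits $A_h$ in order of first appearance on this trail
and serves $P_h$ as one batch. This walk ends at a request of $P_h$ and has
length $0<L_h\le\frac32\Walk(A_h)$. The choice $C_h=\frac23L_h$ gives a
resting algorithm. By~\eqref{eq:wait} and Lemma~\ref{lem:certificate},
\[
  \ALG\le\Bigl(\frac32+\frac13\Bigr)\sum_hC_h\le\frac{11}2\OPT .\qedhere
\]
\end{proof}

\section{Blind Service on Finite Lines}
\label{sec:blind}

Lemma~\ref{lem:certificate} does not depend on how a phase finds its requests,
so it also applies when their locations are hidden.

\paragraph{Feedback and walks.}
In the blind model of~\cite{lu2026service}, the set $X\subset\mathbb R$ is
known. The algorithm is told the label and time of each arrival. It learns the
location only by being there, and it sees arrivals at its own position for
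free. It may make several walks at one time, choosing each after seeing the
outcome of the previous ones. Each walk pays the delay of its own batch. The
offline schedule knows all locations. A one-site line has cost zero, so assume
$|X|\ge2$ and let $\delta$ denote the least distance between two sites.

\paragraph{The algorithm.}
A \emph{sweep of radius $r$} goes from $s_{h-1}$ to the leftmost site within
distance $r$ of $s_{h-1}$, then to the rightmost such site, and back. It
serves every pending request it meets, and its length is at most $4r$.
In phase $h$, the server makes sweeps of radii
\begin{equation}
  r_j=2^j\max\{\delta,w_h\},\qquad j=0,1,\ldots,
\end{equation}
all at time $t_h$, until no request is pending. It then moves to the location
$s_h$ of a request of $P_h$ farthest from $s_{h-1}$, and takes
$C_h=|s_h-s_{h-1}|$. Since $\delta\le C_h\le\Walk(A_h)$, this defines a
resting algorithm. Its schedule obeys the automatic rule.

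\begin{theorem}
\label{thm:blind}
For blind requests on a known finite line, this deterministic algorithm runs
in polynomial time and has competitive ratio at most $62$ under both service
rules.
\end{theorem}

\begin{proof}
Let $r_k$ denote the last radius in phase $h$. Each sweep pays delay at most
$w_h$. If $k=0$, then $r_0\le C_h+w_h$, and the phase costs at most
$4r_0+w_h+C_h\le5C_h+5w_h$.

If $k\ge1$, the preceding sweep missed a request, so $r_k<2C_h$. The sweeps
have total length less than $8r_k$ and total delay at most
$(k+1)w_h\le2^kr_0=r_k$. The phase then costs at most $9r_k+C_h\le19C_h$.

Combining the two cases with~\eqref{eq:wait} and
Lemma~\ref{lem:certificate} gives
\begin{equation}
  \ALG\le\sum_h(19C_h+5w_h)\le\frac{62}3\sum_hC_h\le62\OPT .
\end{equation}
A phase has at most $1+\lceil\log_2(\operatorname{diam}(X)/\delta)\rceil$
sweeps, which is polynomial in the input length.
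\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Placing the wait after the service fixes the requests of a phase before its
clock starts. Each phase can then be compared with an unmodified offline
schedule, and a single algorithm handles all finite metrics and both service
rules. For visible requests, the best deterministic ratio lies between the
lower bound of $3$ from~\cite{lu2026service} and $11/2$. We leave its exact
value open.

\appendix
\section{A Direct Proof of the Bound for Request Groups}
\label{app:groups}

The following statement implies Theorem~3.3 of~\cite{lu2026service}. That
theorem assumes that $C_k$ is at most the Steiner tree cost of the group's
locations. This implies our hypothesis, because a walk through those
locations contains a tree connecting them. It also allows a dummy request at
$s_0$ at time zero, which any schedule can serve at no cost. As
in~\cite{lu2026covering}, the proof uses times outside all offline waiting
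intervals.

\begin{theorem}
Let $0=T_0<T_1<\cdots<T_m$. For $1\le k\le m$, let $G_k$ be a nonempty set of
requests arriving in $[T_{k-1},T_k]$, and suppose that
\[
  0\le C_k\le\min\bigl\{T_k-T_{k-1},\ \Walk(\{x(q):q\in G_k\})\bigr\}.
\]
Then $\sum_kC_k\le\Delay(\sigma)+2\Mov(\sigma)$ for every feasible elective
schedule $\sigma$.
\end{theorem}

\begin{proof}
Let $U$ denote the union of the waiting intervals of $\sigma$. The windows
$(T_{k-1},T_k)$ contained in $U$ are disjoint, so their values $C_k$ sum to at
most $|U|\le\Delay(\sigma)$.

Let $k_1<\cdots<k_r$ denote the other indices. Choose
$u_i\in(T_{k_i-1},T_{k_i})\setminus U$, and put $u_0=-\infty$ and
$u_{r+1}=+\infty$. Since $u_i\notin U$, every request that arrives by $u_i$ is
served by $u_i$. The requests of $G_{k_i}$ arrive in $(u_{i-1},u_{i+1})$, so
$\sigma$ serves them all in $(u_{i-1},u_{i+1}]$. It therefore moves at least
$C_{k_i}$ in that interval. No time lies in more than two of these intervals,
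which gives $\sum_iC_{k_i}\le2\Mov(\sigma)$.
\end{proof}

\end{document}
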